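\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remarque}{Remark}

\newcommand{\intD}{\int_{\partial\Omega_D}}
\newcommand{\intO}{\int_\Omega}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Hard constraints and convergence for continuous Primal-Dual methods in Image Processing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the continuous Primal-Dual flow of Appleton and Talbot for total variation problems. We show that it is well posed under the hard constraint $0\le u\le 1$, a case left open by Goldman. We then prove that trajectories are relatively compact in $L^2$ and that standing waves are the only obstruction to their strong convergence. This settles Goldman's conjecture that saturation of the dual constraint forces convergence. With saturation understood as a property of the saddle points, the conjecture is true for a $C^1$ weight and a continuous forcing term, with or without the hard constraint. It is false if the weight is only Lipschitz or the forcing term only bounded.
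\end{abstract}

\section{Introduction}
Appleton and Talbot \cite{AT} proposed to compute minimal surfaces for image segmentation by running a hyperbolic system, which is a continuous Arrow-Hurwicz method. Goldman \cite{G} gave this system a rigorous meaning through maximal monotone operators. He proved existence and uniqueness when the lower order term of the energy is continuous in $L^2$, and convergence of the primal variable for the Rudin-Osher-Fatemi model. Two questions were left open. The first is the hard constraint $0\le u\le1$, which seems to turn the divergence of the dual variable into a measure. The second is convergence without strict convexity. Solutions may then oscillate forever, but numerical experiments led Goldman to conjecture that $u$ converges as soon as the dual constraint is ``saturated somewhere'', possibly after imposing $0\le u\le 1$.

We know of no later answer to these questions. The lack of a convergence guarantee is one of the motivations of Couprie et al.\ \cite{CGTN}. In finite dimension, Holding and Lestas \cite{HL} showed that the limit oscillations of saddle point dynamics solve linear equations. In Hilbert spaces, Dafermos and Slemrod \cite{DS} described the relatively compact trajectories of contraction semigroups, but here compactness is one of the things to be proved. Without the hard constraint, the segmentation flow is also a scalar model of dynamical perfect plasticity, whose well-posedness is studied by Babadjian and Mifsud \cite{BM}.

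This paper answers both questions. Our convergence results are strong and concern the dual variable as well as the primal one.

\subsection{Presentation of the problem}
Let $\Omega\subset\R^d$ be a bounded connected Lipschitz open set, $\partial\Omega_D$ a relatively open part of its boundary and $\partial\Omega_N$ the remaining part. Let $g\in C(\overline\Omega)$ with $0<g_0\le g\le g_1$, and let $I$ be a closed interval with endpoints $-\infty\le\alpha<\beta\le+\infty$. We consider, on $BV^2=BV(\Omega)\cap L^2$, the energy
\[
J(u)=\intO g|Du|+\intD g|u-\varphi|+G(u),
\]
where $\varphi\in L^1(\partial\Omega_D)$ takes its values in $I$, and
\[
G(u)=\intO F(x,u)\quad\text{if }u\in I\text{ a.e.},\qquad G(u)=+\infty\quad\text{otherwise.}
\]
The function $F$ is measurable in $x$ and convex in $s\in\R$, $F(\cdot,0)\in L^1$, and its one-sided derivatives in $s$ satisfy $|F'_\pm(x,s)|\le h(x)+C|s|$ with $h\in L^2$.

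Denoising corresponds to $I=\R$ and $F=\frac\lambda2(s-f)^2$. Segmentation corresponds to $I=[0,1]$, $F=fs$ and $\varphi\in\{0,1\}$. Its unconstrained substitute, used in \cite{G}, is $I=\R$ and $F=f^+|s|+f^-|1-s|$.

Writing $N$ for normal cones, the Primal-Dual flow is formally
\begin{equation}\label{formal}
\begin{cases}
\partial_tu\in\dive\xi-\partial G(u)\\
\partial_t\xi\in Du-N_{\{|\xi|\le g\}}(\xi)\\
\xi\cdot\nu\in g\operatorname{sign}(\varphi-u)\text{ on }\partial\Omega_D,\qquad \xi\cdot\nu=0\text{ on }\partial\Omega_N.
\end{cases}
\end{equation}
Its stationary solutions are called saddle points. Theorem \ref{wellposed} shows that (\ref{formal}) is well posed for every $I$ and that $\dive\xi$ stays in $L^2$. For the long time behavior we use the following assumptions.
\begin{itemize}
\item[(H)] $J$ has a minimizer, $\varphi$ is bounded and $h\in L^d$. The last condition is automatic if $d\le2$.
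\item[(R)] $g\in C^1(\Omega)$, and $F'_\pm(\cdot,s)$ are continuous in $\Omega$ for each $s\in(\alpha,\beta)$.
\item[(S)] For every saddle point $(\bar u,\bar\xi)$, there is a compact set $K\subset\Omega$ with $\operatorname{ess\,sup}_K|\bar\xi|/g=1$.
\end{itemize}
In both segmentation models, (R) holds if $g$ is $C^1$ and $f$ is continuous. Condition (S) is our reading of ``saturated somewhere''. It holds as soon as $J$ has a non-constant minimizer.

Under (H), every solution approaches an almost periodic one, and all solutions converge if and only if there is no standing wave (Theorem \ref{criterion}). Our main result, Theorem \ref{main}, is that \emph{under \emph{(H)}, \emph{(R)} and \emph{(S)} every solution converges strongly in $L^2$ to a saddle point}. Section \ref{examples} shows that the conclusion fails for rougher data, and also under weaker readings of saturation.

\subsection{Idea of the proofs}
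Formally, $\partial_t\xi\cdot Du=|\partial_t\xi|^2\ge0$. This sign prevents the multiplier of the constraint $u\in I$ from concentrating.

For compactness, we show that the measure $Du-\partial_t\xi$ is integrable in time near almost every point where a saddle point leaves room in the dual constraint. A div-curl argument applies there, and the strict convexity of the ball takes care of the other points.

Finally, the profile $\phi$ of a standing wave solves $\Delta\phi+\omega^2\phi=0$ in a region bordered by an optimal interface. The flux through the interface is maximal at all times, so $\partial_\nu\phi=0$ there. The curvature of the interface is fixed, and this forces $\phi=0$ there too. Unique continuation then gives $\phi\equiv0$.

\section{Maximal Monotone Operators}
We write $|\cdot|_p$ for the $L^p$ norms and $\|\cdot\|$ for the norm of $X=L^2\times(L^2)^d$, whose elements are denoted by $z=(u,\xi)$. We set $P(E,U)=|D\chi_E|(U)$ and $P_g(E)=\intO g|D\chi_E|$. A set is \emph{trivial} if its measure is $0$ or $|\Omega|$. Standard facts on $BV$ are taken from \cite{AFP}. ``By symmetry'' refers to the change of $(u,\xi,\varphi,I,F(x,s))$ into $(-u,-\xi,-\varphi,-I,F(x,-s))$.

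\subsection{Definitions and known results}

\begin{prop}[\cite{Br}]\label{brezis}
Let $B$ be a maximal monotone operator on a Hilbert space.
\begin{itemize}
\item If $\psi$ is convex, finite and continuous, $B+\partial\psi$ is maximal monotone.
\item If $z_0\in D(B)$, then $(\mathrm{Id}+\tau B)^{-\lfloor t/\tau\rfloor}z_0$ converges as $\tau\to0$, locally uniformly in $t\ge0$.
\item If $y_n(t)\in Bz_n(t)$ a.e., with $z_n\to z$ strongly and $y_n\to y$ weakly in $L^2(0,T)$, then $y(t)\in Bz(t)$ a.e.
\end{itemize}
\end{prop}

\begin{prop}[\cite{Anz}]\label{anz}
Let $u\in BV^2$ and let $\xi$ be bounded with $\dive\xi\in L^2$. The formula $\intO\theta[\xi,Du]=-\intO u\dive(\theta\xi)$, $\theta\in C_c^1(\Omega)$, defines a measure whose absolutely continuous part is $\xi\cdot\nabla u$. On every open set $U$, $|[\xi,Du]|\le|\xi|_{L^\infty(U)}|Du|$. The field $\xi$ has a normal trace bounded by $|\xi|_\infty$, and
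\[
\intO[\xi,Du]=-\intO u\dive\xi+\int_{\partial\Omega}u\,\xi\cdot\nu=\int_\R ds\intO[\xi,D\chi_{\{u>s\}}].
\]
\end{prop}

Let
\[
\K=\{\xi\ :\ |\xi|\le g,\ \dive\xi\in L^2,\ \xi\cdot\nu=0\text{ on }\partial\Omega_N\}.
\]
For $\xi\in\K$ and $q\in(L^2)^d$, the continuity of $g$ gives $|\xi\cdot\nu|\le g$ and shows that the measure
\[
\gamma_\xi(u,q)=g|Du-q|-[\xi,Du]+\xi\cdot q\,dx
\]
is nonnegative. We denote its mass by $\Gamma_\xi(u,q)$ and set $\Gamma_\xi(u)=\Gamma_\xi(u,0)$, $\Gamma_\xi(E)=\Gamma_\xi(\chi_E)$. Testing with cut-off functions shows that $\Gamma_\xi$ is lower semicontinuous (lsc) on $BV^2\times(L^2)^d$ for the $L^2$ topology. The coarea formula and Green's formula give
\begin{equation}\label{coarea}
\Gamma_\xi(u)=\int_\R\Gamma_\xi(\{u>s\})\,ds,\qquad P_g(E)\le\Gamma_\xi(E)+|\dive\xi|_1+\int_{\partial\Omega}g .
\end{equation}

\subsection{Application to the Primal-Dual system}
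Define
\begin{align*}
\Phi(u,q)&=\intO g|Du-q|+\intD g|u-\varphi|,\\
L(u,\xi)&=-\intO u\dive\xi+\intD\varphi\,\xi\cdot\nu ,
\end{align*}
with $\Phi=+\infty$ if $u\notin BV$. The function $\Phi$ is convex and lsc on $X$. Indeed, extend $u$ outside $\Omega$ by a fixed $W^{1,1}$ function with trace $\varphi$, $q$ by zero and $g$ continuously. Up to a constant, $\Phi$ is then the integral of $g|Du-q|$ over the open set $B_R\setminus\partial\Omega_N$, for $R$ large. For $\xi\in\K$ we introduce two nonnegative gaps,
\begin{align*}
\Lambda_\xi(u,q)&=\Phi(u,q)-L(u,\xi)+\langle\xi,q\rangle\\
&=\Gamma_\xi(u,q)+\intD\big(g|u-\varphi|-(\varphi-u)\,\xi\cdot\nu\big),\\
\Psi(u,r)&=G(u)+G^*(r)-\langle u,r\rangle .
\end{align*}
Recall that $\Psi(u,r)=0$ means $r\in\partial G(u)$, that is $r\in\partial F(x,u)+N_I(u)$ a.e. As in \cite{G}, the meaning of (\ref{formal}) is
\begin{equation}\label{flow}
\xi\in\K,\qquad\Lambda_\xi(u,\partial_t\xi)=0,\qquad\dive\xi-\partial_tu\in\partial G(u)\qquad\text{for a.e. }t.
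\end{equation}
The next proposition is the weighted form of a computation of \cite{G}.

\begin{prop}\label{subdiff}
We have $(u^*,-\xi)\in\partial\Phi(u,q)$ if and only if $\xi\in\K$, $u^*=-\dive\xi$ and $\Lambda_\xi(u,q)=0$.
\end{prop}

\begin{proof}
Testing with $v\in C^1(\overline\Omega)$ and $\nabla v-p$, $p\in(L^2)^d$, gives
\[
\Phi^*(u^*,-\xi)\ge\langle u^*,v\rangle-\langle\xi,\nabla v\rangle+\intO(\xi\cdot p-g|p|)-\intD g|v-\varphi|.
\]
If the left side is finite, varying $p$ gives $|\xi|\le g$ and varying $v\in C_c^1$ gives $u^*=-\dive\xi$. For $p=0$ the right side is then $-\int_{\partial\Omega}v\,\xi\cdot\nu-\intD g|v-\varphi|$. The traces of such $v$ are dense in $L^1(\partial\Omega)$, so $\xi\in\K$ and $\Phi^*(u^*,-\xi)\ge-\intD\varphi\,\xi\cdot\nu$. Conversely, for $\xi\in\K$ the opposite inequality is just $\Lambda_\xi\ge0$. We conclude with Fenchel's equality.
\end{proof}

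Hence $A_0(u,\xi)=\{(-\dive\xi,-q):\Lambda_\xi(u,q)=0\}$, for $\xi\in\K$, is a partial inverse of $\partial\Phi$ and is maximal monotone. The system (\ref{flow}) reads $-z'\in Az$, where $A=A_0+(\partial G,0)$ is monotone.

Fix a saddle point $\bar z=(\bar u,\bar\xi)$, that is a zero of $A$, and set
\begin{align*}
\F_1(u,q)&=\Lambda_{\bar\xi}(u,q)+\Psi(u,\dive\bar\xi),\\
\F_2(p,\xi)&=\Lambda_\xi(\bar u,0)+\Psi(\bar u,\dive\xi-p).
\end{align*}
These functions are convex and nonnegative. They are lsc for the weak $L^2$ convergence of their arguments and of $\dive\xi$. Expanding the definitions and using $\Lambda_{\bar\xi}(\bar u,0)=\Psi(\bar u,\dive\bar\xi)=0$, we get an identity in the spirit of the Br\'ezis-Ekeland principle \cite{BE}:
\begin{equation}\label{identity}
\F_1(u,q)+\F_2(p,\xi)+\langle z-\bar z,(p,q)\rangle=\Lambda_\xi(u,q)+\Psi(u,\dive\xi-p).
\end{equation}
In the same way,
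\begin{equation}\label{gap}
J(v)-J(\bar u)=\F_1(v,0)\ge\Gamma_{\bar\xi}(v).
\end{equation}
Thus $\bar u$ minimizes $J$, and $(v,\bar\xi)$ is a saddle point for every minimizer $v$. We call such a $\bar\xi$ an \emph{optimal field}.

Given nonnegative $m_\pm\in L^2$, let $F^m$ be equal to $F$ on $I$ and continued affinely, with slope $F'_-(x,\beta)+m_+$ above $\beta$ and $F'_+(x,\alpha)-m_-$ below $\alpha$. Here and below, conditions involving an infinite endpoint are omitted. The functional $G^m(u)=\intO F^m(x,u)$ is convex and continuous on $L^2$, and $\partial G^m(u)\subset\partial G(u)$ whenever $u\in I$ a.e.

\begin{prop}\label{saddle}
If $\bar u$ minimizes $J$, there is an optimal field $\xi^*$ with $|\dive\xi^*|\le h+C|\bar u|$.
\end{prop}

\begin{proof}
Take $m_+=(F'_-(\cdot,\beta))^-$ and $m_-=(F'_+(\cdot,\alpha))^+$. Projecting the values of $u$ on $I$ increases neither $\Phi(u,0)$ nor $G^m(u)$, so $\bar u$ minimizes their sum. The function $q\mapsto\inf_u(\Phi(u,q)+G^m(u))$ is convex, finite and Lipschitz. If $-\xi^*$ is a subgradient at $0$, then $(0,-\xi^*)\in\partial(\Phi+G^m)(\bar u,0)$. By the sum rule and Proposition \ref{subdiff}, $\xi^*\in\K$, $\Lambda_{\xi^*}(\bar u,0)=0$ and $\dive\xi^*\in\partial G^m(\bar u)$. This last inclusion also gives the bound.
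\end{proof}

\section{Study of the Constrained Primal-Dual Method}
We start with a truncation lemma.

\begin{lem}\label{split}
Assume that $\Lambda_\xi(u,q)=0$ and that $k\ge\varphi$ is a constant. Let $v=(u-k)^+$ and $q_k=q\chi_{\{u>k\}}$. Then for every $b\in\K$,
\[
\langle v,\dive\xi\rangle+\langle\xi,q_k\rangle=-\intO g|Dv-q_k|-\intD gv\le\langle v,\dive b\rangle+\langle b,q_k\rangle .
\]
\end{lem}

\begin{proof}
Let $w=\min(u,k)$. The chain rule gives
\[
|Du-q|=|Dw-(q-q_k)|+|Dv-q_k|,
\]
and $|u-\varphi|=|w-\varphi|+v$ on $\partial\Omega_D$. Hence $\Lambda_\xi(u,q)=\Lambda_\xi(w,q-q_k)+\Lambda^0_\xi(v,q_k)$, where $\Lambda^0$ is the gap with boundary datum $0$. Both terms are nonnegative, so $\Lambda^0_\xi(v,q_k)=0\le\Lambda_b^0(v,q_k)$, which is the claim.
\end{proof}

For $r\in\partial G(u)$, let $\pi(r)$ be the pointwise projection of $r$ on the interval $[F'_+(x,\alpha),F'_-(x,\beta)]$. Then $\pi(r)\in\partial F(x,u)$. The remainder $r-\pi(r)$ is the multiplier of the constraint: it can be positive only where $u=\beta$ and negative only where $u=\alpha$. The next proposition is an inequality of Lewy-Stampacchia type for the resolvent.

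\begin{prop}\label{resolvent}
Let $\tau>0$, $b\in\K$, and let $a\in L^2$ take its values in $I$. There are $u$, $\xi\in\K$ and $r\in\partial G(u)$ such that
\[
\frac{u-a}\tau=\dive\xi-r,\qquad\Lambda_\xi\Big(u,\frac{\xi-b}\tau\Big)=0,\qquad(r-\pi(r))\dive(\xi-b)\le0\ \text{ a.e.}
\]
\end{prop}

\begin{proof}
Take
\[
m_+=\Big(\dive b-F'_-(\cdot,\beta)-\frac{\beta-a}\tau\Big)^+,\qquad m_-=\Big(\dive b-F'_+(\cdot,\alpha)-\frac{\alpha-a}\tau\Big)^-.
\]
Since $A_0+(\partial G^m,0)$ is maximal monotone, we can solve the two equations with $r\in\partial G^m(u)$. Let $v=(u-\beta)^+$. By Lemma \ref{split},
\[
\langle v,\dive(\xi-b)\rangle\le-\frac1\tau\int_{\{u>\beta\}}|\xi-b|^2\le0 .
\]
On $\{u>\beta\}$ we have $r=F'_-(\cdot,\beta)+m_+$, hence $\dive(\xi-b)\ge v/\tau$. Therefore $v=0$. By symmetry $u\ge\alpha$, so $r\in\partial G(u)$.

Where $r>\pi(r)$ we have $u=\beta$ and $0<r-F'_-(\cdot,\beta)\le m_+$. By the choice of $m_+$ this gives $\dive\xi\le\dive b$. The case $r<\pi(r)$ is symmetric.
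\end{proof}

We can now prove that the method is well posed with the hard constraint.

\begin{thm}\label{wellposed}
For every $z_0\in D(A)$, there is a unique Lipschitz solution $z:[0,+\infty)\to X$ of (\ref{flow}) with $z(0)=z_0$. For all $t$, $\xi(t)\in\K$ and
\begin{equation}\label{divbound}
|\dive\xi(t)|_2\le C(1+|u(t)|_2),
\end{equation}
with $C$ independent of $t$. The distance between two solutions is nonincreasing. Moreover $D(A)$ is dense in $\{(u,\xi)\in X:u\in I,\ |\xi|\le g\}$, so the flow extends by continuity to all these initial data.
\end{thm}

\begin{proof}
Uniqueness and contraction follow from monotonicity.

Let $z^0=z_0$ and choose $\dot z^0=(\dive\xi^0-r^0,\dot\xi^0)\in-Az^0$, with $r^0\in\partial G(u^0)$. Define $z^{n+1}$ and $r^{n+1}$ by Proposition \ref{resolvent} with $(a,b)=z^n$, and put $\dot z^{n+1}=(z^{n+1}-z^n)/\tau\in-Az^{n+1}$. By monotonicity, $\|\dot z^n\|\le\|\dot z^0\|$. Set
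\[
\mu^n=r^n-\pi(r^n),\qquad\rho^n=\dive\xi^n-\pi(r^n)=\dot u^n+\mu^n,
\]
and let $\delta$ denote the increment from step $n$ to step $n+1$. The monotonicity of $A_0$ gives
\[
\langle\delta\dot\xi,\dot\xi^{n+1}\rangle+\langle\dive\delta\xi,\dot u^{n+1}\rangle\le0 .
\]
Hence
\[
\langle\delta\dot\xi,\dot\xi^{n+1}\rangle+\langle\delta\rho,\rho^{n+1}\rangle\le\langle\dive\delta\xi,\mu^{n+1}\rangle-\langle\delta\pi(r),\dot u^{n+1}\rangle-\langle\delta\pi(r),\mu^{n+1}\rangle .
\]
The first term on the right is nonpositive by Proposition \ref{resolvent}, and the second by the monotonicity of $\partial F$. So is the third: where $\mu^{n+1}>0$ we have $\pi(r^{n+1})=F'_-(\cdot,\beta)\ge\pi(r^n)$, and symmetrically where $\mu^{n+1}<0$. Thus $|\dot\xi^n|_2^2+|\rho^n|_2^2$ is nonincreasing. Since $|\pi(r^n)|\le h+C|u^n|$, we get
\[
|\dive\xi^n|_2+|r^n|_2\le C(1+|u^n|_2)
\]
uniformly in $n$ and $\tau$.

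The sequence $z^n$ is also the implicit scheme of any maximal monotone extension of $A$. Its interpolants therefore converge locally uniformly to a Lipschitz curve $z$, which satisfies (\ref{divbound}). Along a subsequence, $\dot z^n$, $\dive\xi^n$ and $r^n$ converge weakly in $L^2$ on bounded time intervals. The last point of Proposition \ref{brezis}, applied to $A_0$ and to $\partial G$, gives (\ref{flow}).

Finally, pairs $(a,b)\in BV^2\times\K$ with $a\in I$ are dense in the set of the statement. For such a pair, let $z\in D(A)$ be given by Proposition \ref{resolvent}. From $r\in\partial G(u)$, $\Lambda_b\ge0$ and $L(a,\xi)\le\Phi(a,0)$ we get
\[
\|z-(a,b)\|^2\le\tau\big(J(a)-G(u)-L(u,b)\big)\le C\tau(1+|u|_2).
\]
Hence $z\to(a,b)$ as $\tau\to0$.
\end{proof}

\section{Study of the Long Time Behavior}
In this section we assume (H), and $z$ is a solution given by Theorem \ref{wellposed}. By (\ref{identity}), for every saddle point $\bar z$,
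\begin{equation}\label{dissipation}
\frac12\frac d{dt}\|z-\bar z\|^2=-\F_1(u,\partial_t\xi)-\F_2(\partial_tu,\xi).
\end{equation}
Thus $z$ and $\dive\xi$ are bounded in $L^2$, and the right side is integrable on $(0,+\infty)$. By Jensen's inequality and lower semicontinuity, a weak cluster point $(v,\zeta)$ of $\frac1T\int_0^Tz$ as $T\to+\infty$ satisfies $\F_1(v,0)=\F_2(0,\zeta)=0$. By (\ref{identity}) it is a saddle point.

\subsection{Compactness of the trajectories}

\begin{prop}\label{compactu}
The set $\{u(t):t\ge0\}$ is relatively compact in $L^2$, and the minimizers of $J$ are bounded.
\end{prop}

\begin{proof}
Since $\Phi(u,\partial_t\xi)=L(u,\xi)-\langle\xi,\partial_t\xi\rangle$ is bounded, $u(t)$ is bounded in $BV$. It remains to control its large values.

For $k>\max(|\varphi|_\infty,\alpha,0)$, let $v=(u-k)^+$ and $e_k(t)=\frac12|v|_2^2$. On $\{u>k\}$ we have $\dive\xi-\partial_tu\ge-h$. Lemma \ref{split} thus gives
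\[
e_k'\le-g_0\intO|Dv|+2g_1\int_{\{u>k\}}|\partial_t\xi|+\intO hv .
\]
We know that $|\{u>k\}|\le Ck^{-2}$. For $k$ large, independently of $t$, the Sobolev-Poincar\'e inequality applies to $v$ and absorbs the last term, because $h\in L^d$. We obtain
\begin{equation}\label{ek}
e_k'\le-c|v|_{d/(d-1)}+2g_1\int_{\{u>k\}}|\partial_t\xi| .
\end{equation}
For a stationary solution this gives $v=0$, so minimizers are bounded from above, and from below by symmetry.

In general, the last term of (\ref{ek}) is at most $C/k$. Moreover
\[
e_k-e_{2k}\le k|v|_1\le Ck^{1-2/d}|v|_{d/(d-1)},
\]
so $e_k'\le-ck^{2/d-1}(e_k-e_{2k})+C/k$. Fix $T$ and let $M_k=\max_{[0,T]}e_k$. The differential inequality yields
\[
M_k\le\max\big(e_k(0),\,M_{2k}+Ck^{-2/d}\big).
\]
Since $u([0,T])$ is compact in $L^2$, $M_{2^jk}\to0$ as $j\to+\infty$. Iterating, we find $M_k\le e_k(0)+Ck^{-2/d}$, with $C$ independent of $T$. Hence $\sup_te_k\to0$ as $k\to+\infty$. Together with the symmetric estimate and the compactness of $BV$ in $L^1$, this concludes the proof.
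\end{proof}

In particular the optimal field $\xi^*$ of Proposition \ref{saddle} has its divergence in $L^d$.

For the dual variable we need two local estimates, proved in the appendix. They are quantitative variants of the density estimates and of the analysis of Lebesgue points of calibrations by Chambolle, Goldman and Novaga \cite{CGN}.

\begin{prop}\label{local}
Let $\xi_1,\xi_2\in\K$ with $\dive\xi_1\in L^d_{loc}(\Omega)$.
\begin{itemize}
\item[(i)] There are $\delta,C>0$ such that, for each $x\in\Omega$ and all small enough $\rho$, every set $E$ of finite perimeter with
\[
\min(|B_{2\rho}(x)\cap E|,|B_{2\rho}(x)\setminus E|)\le\delta\rho^d
\]
satisfies $P(E,B_\rho(x))\le C\,\Gamma_{\xi_1}(E)$.
\item[(ii)] Almost every point of $\{|\xi_2|<g\}$ is the center of a ball $B\Subset\Omega$ such that
\[
|Dv|(B)\le C_B\big(\Gamma_{\xi_1}(v)+\Gamma_{\xi_2}(v)\big)\qquad\forall v\in BV^2 .
\]
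\end{itemize}
\end{prop}

\begin{prop}\label{compact}
The set $\{z(t):t\ge0\}$ is relatively compact in $X$.
\end{prop}

\begin{proof}
Let the saddle point $\bar z$ be the weak limit of $\frac1{T_j}\int_0^{T_j}z$ for some $T_j\to+\infty$, and let $\Sigma=\{|\bar\xi|=g\}$. Let $B$ be a ball given by Proposition \ref{local} (ii) for $\xi_1=\xi^*$ and $\xi_2=\bar\xi$. Countably many such balls cover almost all of $\Omega\setminus\Sigma$.

We first show that
\begin{equation}\label{plastic}
\int_0^\infty|Du-\partial_t\xi|(B)\,dt<+\infty .
\end{equation}
Put $U(t)=\int_0^tu$. For $\zeta=\xi^*$ and $\zeta=\bar\xi$, the function $\Lambda_\zeta(u,\partial_t\xi)$ is integrable in time by (\ref{dissipation}). Jensen's inequality for $\Lambda_\zeta$ and the homogeneity of $\Gamma_\zeta\le\Lambda_\zeta$ give $\Gamma_\zeta(U(t),\xi(t)-\xi(0))\le C$. As $\xi$ is bounded, $\Gamma_\zeta(U(t))\le C$, and so $|DU(t)|(B)\le C$. For $\theta\in C_c^1(B)$ with $0\le\theta\le1$, we deduce
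\begin{multline*}
\int_0^t\!\!\int\theta g|Du-\partial_t\xi|\le\int_0^t\Gamma_{\bar\xi}(u,\partial_t\xi)+\int\theta[\bar\xi,DU(t)]\\
-\int\theta\,\bar\xi\cdot(\xi(t)-\xi(0))\le C,
\end{multline*}
with $C$ independent of $t$ and $\theta$. This is (\ref{plastic}).

Next, we show that $\{\xi(t)\}$ is relatively compact in $L^2(\Omega\setminus\Sigma)$, by a truncated form of the div-curl argument of Murat and Tartar. Since $\xi$ is continuous in time and uniformly bounded, it is enough to prove the following: if $s_j,s_j'\to+\infty$ and $\zeta_j=\xi(s'_j)-\xi(s_j)\rightharpoonup0$, then $\zeta_j\to0$ in $L^2_{loc}(B)$.

Let $V_j$ be $U(s'_j)-U(s_j)$ minus its mean on $B$. It is bounded in $BV(B)$, and $\eps_j=|DV_j-\zeta_j|(B)\to0$ by (\ref{plastic}). Its truncation $V_j^k$ at the levels $\pm k$ satisfies $|DV_j^k-\zeta_j\chi_{\{|V_j|<k\}}|(B)\le\eps_j$. Therefore, for $\theta$ as above,
\[
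\int_{\{|V_j|<k\}}\theta|\zeta_j|^2\le-\int V_j^k\dive(\theta\zeta_j)+2g_1\eps_j .
\]
The right side tends to zero, because $(V_j^k)_j$ is relatively compact in $L^2(B)$ and $\dive(\theta\zeta_j)\rightharpoonup0$ in $L^2$. Since $|B\cap\{|V_j|\ge k\}|\le C/k$, we get $\limsup_j\int\theta|\zeta_j|^2\le C/k$ for all $k$, as wanted.

It remains to deal with $\Sigma$. The Lipschitz function
\[
\sigma(t)=\int_\Sigma|\xi(t)-\bar\xi|^2\le2\int_\Sigma(g^2-\xi(t)\cdot\bar\xi)
\]
has means over $[0,T_j]$ tending to zero. We can thus find $t_n\to+\infty$ with $\int_{t_n}^{t_n+n}\sigma\to0$, so that $\sigma(t_n+s)\to0$ for each $s\ge0$. By the above and Proposition \ref{compactu}, we may assume that $z(t_n)$ converges in $X$. By contraction, $z(t_n+s)$ then converges uniformly in $s\ge0$ to some $y(s)$. The dual component of $y(s)$ equals $\bar\xi$ on $\Sigma$. Its restriction to $\Omega\setminus\Sigma$ and the primal component stay in compact sets. So the range of $y$ is relatively compact, and by uniform convergence the range of $z$ is totally bounded.
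\end{proof}

\subsection{Standing waves}

\begin{defin}
A standing wave is a solution of (\ref{flow}) of the form
\[
u=\bar u+\phi\cos\omega t,\qquad\xi=\bar\xi+\eta\sin\omega t,\qquad\omega>0,\quad(\phi,\eta)\ne0 .
\]
\end{defin}

The mean $\bar z=(\bar u,\bar\xi)$ of a standing wave is a saddle point. Given a saddle point $\bar z$, the curve above solves (\ref{flow}) if and only if
\begin{equation}\label{wave}
\bar\xi\pm\eta\in\K,\qquad\F_1(\bar u\pm\phi,\pm\omega\eta)=0,\qquad\F_2(\mp\omega\phi,\bar\xi\pm\eta)=0 .
\end{equation}
Indeed, integrating (\ref{identity}) over a period shows that it is a solution exactly when $\F_1$ and $\F_2$ vanish along it for a.e.\ $t$. By convexity and lower semicontinuity, this is equivalent to (\ref{wave}).

\begin{thm}\label{criterion}
Assume \emph{(H)}. For every solution $z$ there is an almost periodic solution $y$ such that $\|z(t)-y(t)\|\to0$ as $t\to+\infty$. All solutions converge strongly in $X$ if and only if there is no standing wave, and their limits are then saddle points.
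\end{thm}

\begin{proof}
The first part is the classical consequence of compactness \cite{DS}. We have $\sup_{t\ge0}\|z(t+s)-z(t+s')\|=\|z(s)-z(s')\|$. By Proposition \ref{compact}, the translates of $z$ are relatively compact for uniform convergence on $[0,+\infty)$. By Fr\'echet's theorem \cite{RS}, a continuous function with this property is the sum of an almost periodic function $y$ and of a function tending to zero. Being a locally uniform limit of translates of $z$, $y$ solves (\ref{flow}), by the closedness argument used for Theorem \ref{wellposed}.

A standing wave does not converge. Conversely, assume that there is none. Write $M[\cdot]=\lim_{T\to+\infty}\frac1T\int_0^T$ and let $\bar z=M[z]$, which is a saddle point. For $\omega>0$ and $\vartheta\in\R$, put
\[
\phi=M[u\cos(\omega t+\vartheta)],\qquad\eta=M[\xi\sin(\omega t+\vartheta)].
\]
The weights $1\pm\cos(\omega t+\vartheta)$ and $1\pm\sin(\omega t+\vartheta)$ are nonnegative and have mean one. Integrating by parts, the means of $(u,\partial_t\xi)$ for the first weights are $(\bar u\pm\phi,\pm\omega\eta)$. The means of $(\partial_tu,\xi)$ for the second ones are $(\mp\omega\phi,\bar\xi\pm\eta)$. Since $\F_1$ and $\F_2$ are integrable along $z$, Jensen's inequality gives (\ref{wave}). Hence $\phi=0$ and $\eta=0$.

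All the Fourier coefficients of $y$ at nonzero frequencies thus vanish. By the uniqueness theorem for almost periodic functions \cite{LZ}, $y\equiv\bar z$.
\end{proof}

\begin{prop}\label{structure}
Consider a standing wave and let $O=\Omega\setminus\operatorname{supp}D\bar u$.
\begin{itemize}
\item[(i)] Almost everywhere on $\{\phi\ne0\}$ we have $\alpha<\bar u<\beta$, the function $F(x,\cdot)$ is affine near $\bar u(x)$ with slope $\dive\bar\xi(x)$, and $\dive\eta=-\omega\phi$.
\item[(ii)] In $O$ we have $\omega\eta=\nabla\phi$ and $\Delta\phi+\omega^2\phi=0$.
\item[(iii)] The function $\phi$ does not vanish identically in $O$.
\end{itemize}
\end{prop}

\begin{proof}
By (\ref{wave}), $\dive\bar\xi\in\partial G(\bar u\pm\phi)$. Hence $F(x,\cdot)$ is affine with slope $\dive\bar\xi$ on $[\bar u-|\phi|,\bar u+|\phi|]\subset I$. We also have $\dive\bar\xi\pm(\dive\eta+\omega\phi)\in\partial G(\bar u)$, and (i) follows.

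The two measures $\gamma_{\bar\xi}(\bar u\pm\phi,\pm\omega\eta)$ vanish. In $O$ their sum is $2g|D\phi-\omega\eta|$, so $\nabla\phi=\omega\eta$ there. Then $\Delta\phi=\omega\dive\eta\in L^2(O)$, so $\phi\in H^2_{loc}(O)$ and $\Delta\phi=0$ a.e.\ on $O\cap\{\phi=0\}$. With (i) this proves (ii).

Since $\Gamma_{\xi^*}(\bar u)=\Gamma_{\bar\xi}(\bar u)=0$, Proposition \ref{local} (ii) shows that $|\bar\xi|=g$ a.e.\ outside $O$. As $|\bar\xi\pm\eta|\le g$, we have $\eta=0$ a.e.\ outside $O$. If $\phi$ vanished in $O$, we would get $\eta=0$ in $\Omega$ and then $\phi=0$ by (i), which is excluded.
\end{proof}

\begin{cor}\label{unique}
Assume \emph{(H)}. Every solution converges strongly in $X$ to a saddle point in each of the following cases:
\begin{itemize}
\item $F(x,\cdot)$ is strictly convex for a.e.\ $x$, as in the Rudin-Osher-Fatemi model;
\item $I=[0,1]$, $F=fs$, $\varphi\in\{0,1\}$ and the minimizer is unique.
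\end{itemize}
\end{cor}

\begin{proof}
In the second case $J(u)=\int_0^1J(\chi_{\{u>s\}})\,ds$, so the minimizer is a characteristic function. In both cases, (i) and (iii) above rule out standing waves.
\end{proof}

\subsection{Convergence under saturation}
We use the regularity theory of almost minimal boundaries. Here $\partial E$ denotes the support of $D\chi_E$ in $\Omega$, and $\partial^*E$ the reduced boundary.

\begin{thm}[\cite{Tam}]\label{tamanini}
Assume that, locally uniformly in $\Omega$,
\[
P(E,B_\rho)\le P(E',B_\rho)+C\rho^d\qquad\text{whenever }E\triangle E'\Subset B_\rho .
\]
Then $\mathcal H^{d-1}(\partial E\setminus\partial^*E)=0$, and near each point of $\partial^*E$ the set $E$ is, in suitable coordinates, the epigraph of a $C^1$ function.
\end{thm}

This applies if $g\in C^1(\Omega)$, $f\in C(\Omega)$ and
\begin{equation}\label{minimal}
P_g(E')-P_g(E)+\intO(\chi_{E'}-\chi_E)f\ge0\qquad\text{whenever }E\triangle E'\Subset\Omega .
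\end{equation}
Indeed, removing a ball gives $P(E,B_\rho)\le C\rho^{d-1}$, and $g$ oscillates by $O(\rho)$ on $B_\rho$.

We now come to the main result.

\begin{thm}\label{main}
Assume \emph{(H)}, \emph{(R)} and \emph{(S)}. Then every solution $(u(t),\xi(t))$ converges strongly in $L^2\times(L^2)^d$ to a saddle point. Condition \emph{(S)} holds whenever $J$ has a non-constant minimizer.
\end{thm}

\begin{proof}
If $v$ is a minimizer and $\bar\xi$ an optimal field, then $\Gamma_{\bar\xi}(v)=0$. So $Dv=0$ in every open set where $\operatorname{ess\,sup}|\bar\xi|/g<1$. This proves the last assertion.

By Theorem \ref{criterion}, we have to exclude standing waves. Suppose that there is one. By Proposition \ref{structure}, $\phi\not\equiv0$ in some connected component $O_1$ of $O$. Since $\phi$ is analytic there, $\phi\ne0$ a.e.\ in $O_1$. Let $c$ be the value of $\bar u$ in $O_1$ and let $f=F'_+(\cdot,c)$. Then $c\in(\alpha,\beta)$, $f$ is continuous, and
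\begin{equation}\label{chamber}
\dive\bar\xi=f=F'_-(\cdot,c),\qquad\dive\eta=-\omega\phi\qquad\text{a.e. in }O_1 .
\end{equation}

We claim that, up to the symmetry, there is a set $E$ which satisfies (\ref{minimal}) and $\Gamma_{\bar\xi}(E)=0$, and which borders $O_1$ in the following sense. In suitable coordinates there are a cylinder $Q=Q'\times(-\ell,\ell)\Subset\Omega$, with $Q'$ a ball, and $\psi\in C^1(\overline{Q'})$ with $|\psi|<\ell/2$, such that
\begin{equation}\label{graph}
E\cap Q=\{x_d>\psi(x')\}\ \text{ a.e.},\qquad Q_-:=Q\cap\{x_d<\psi(x')\}\subset O_1 .
\end{equation}

\medskip
\emph{Proof of the claim when $\bar u$ is not constant.} Let $E^+=\{\bar u>c\}$ and $E^-=\{\bar u<c\}$. By (\ref{coarea}), for a.e.\ $s$ we have $\Gamma_{\bar\xi}(\{\bar u>s\})=0$, with a uniform bound on the perimeter. Letting $s\downarrow c$, we find that $E^+$ has finite perimeter and $\Gamma_{\bar\xi}(E^+)=0$. If $E^+\triangle E'\Subset\Omega$,
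\[
0\le\Gamma_{\bar\xi}(E')=P_g(E')-P_g(E^+)+\intO(\chi_{E'}-\chi_{E^+})\dive\bar\xi .
\]
Since $\dive\bar\xi\in\partial G(\bar u)$, we have $\dive\bar\xi\ge f$ in $E^+$ and $\dive\bar\xi\le f$ outside. Thus $E^+$ satisfies (\ref{minimal}). By symmetry, Theorem \ref{tamanini} applies to both $E^+$ and $E^-$.

Near a point of $\overline{O_1}\cap\Omega$ outside $\partial E^+\cup\partial E^-$, we have $\bar u=c$, so this point lies in $O_1$. Hence $\partial O_1\cap\Omega\subset\partial E^+\cup\partial E^-$, and $O_1$ has finite perimeter in $\Omega$. This perimeter is positive because $O_1$ is not trivial. We can therefore pick $x_0\in\partial^*O_1\cap\Omega$ outside the negligible sets $\partial E^\pm\setminus\partial^*E^\pm$.

The sets $O_1$, $E^+$ and $E^-$ are disjoint, so they cannot all have density $1/2$ at $x_0$. Up to the symmetry, $x_0\in\partial^*E^+$ and $x_0\notin\partial E^-$. In a small cylinder around $x_0$, $E^+$ is an epigraph and $\bar u=c$ in $Q_-$. The connected set $Q_-\subset O$ meets $O_1$, so it is contained in $O_1$. We take $E=E^+$.

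\medskip
\emph{Proof of the claim when $\bar u$ is constant.} Now $O_1=\Omega$, and $\partial G(c)=\{f\}$ by (\ref{chamber}). Any set with $\Gamma_{\bar\xi}(E)=0$ satisfies (\ref{minimal}), as above. If it is not trivial, (\ref{graph}) holds around any point of $\partial^*E$. Assume then, for contradiction, that only trivial sets satisfy $\Gamma_{\bar\xi}(E)=0$.

For every compact $K\subset\Omega$, there is then $C_K$ such that $P(E,K)\le C_K\Gamma_{\bar\xi}(E)$ for all $E$. Otherwise, take $E_n$ with $n\Gamma_{\bar\xi}(E_n)<P(E_n,K)$. By (\ref{coarea}) the perimeters are bounded, so $\Gamma_{\bar\xi}(E_n)\to0$ and a subsequence converges in $L^1$ to a trivial set. Covering $K$ by finitely many balls of Proposition \ref{local} (i), with $\xi_1=\bar\xi$, we get $P(E_n,K)\le C\,\Gamma_{\bar\xi}(E_n)$ for large $n$, which is absurd.

Take $\theta_j\in C_c(\Omega;[0,1])$ such that every compact subset of $\Omega$ lies in some $\{\theta_j=1\}$. By (\ref{coarea}) and (\ref{gap}), there are $\eps_j\in(0,1)$ with
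\[
\eps_j\intO\theta_jg|Dv|\le\Gamma_{\bar\xi}(v)\le J(v)-J(c)\qquad\forall v\in BV^2 .
\]
So $c$ still minimizes the energy when $g$ is replaced by $(1-\eps_j\theta_j)g$. Proposition \ref{saddle} gives an optimal field $\xi_j$ for this weight, with $\dive\xi_j=f$. It is also optimal for $g$, because $c$ is constant and the two weights agree on $\partial\Omega$. Then $\sum_{j\ge1}2^{-j}\xi_j$ is an optimal field which is saturated on no compact subset of $\Omega$. This contradicts (S), and the claim is proved.

\medskip
\emph{End of the proof.} In $Q_-$ we have $|\nabla\phi|=\omega|\eta|\le\omega g_1$, so $\phi$ is Lipschitz up to the graph of $\psi$. The measures $\gamma_{\bar\xi\pm\eta}(\chi_E,0)=\mp[\eta,D\chi_E]$ are both nonnegative. Hence $[\eta,D\chi_E]=0$ and $\Gamma_{\bar\xi\pm\eta}(E)=0$. For $\theta\in C_c^1(Q)$ this gives the Neumann condition
\begin{equation}\label{neumann}
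0=-\omega\int_E\dive(\theta\eta)=\omega\int_{Q_-}\dive(\theta\eta)=\int_{Q_-}\nabla\phi\cdot\nabla\theta-\omega^2\phi\,\theta .
\end{equation}

Let us show that $\phi$ also vanishes on the graph. For $\kappa\in C_c^1(Q')$ with $\kappa\ge0$, let $E_\eps$ be obtained from $E$ by replacing $\psi$ with $\psi-\eps\kappa$. Let $p(\eps)$ be the left side of (\ref{minimal}) for $E'=E_\eps$. As $g$ is $C^1$ and $f$ is continuous, the area formula for graphs shows that $p$ is differentiable at $0$. It has a minimum there, so $p(\eps)=o(\eps)$. For small $\eps>0$, $E_\eps\setminus E$ lies in $Q_-$ up to a null set, and (\ref{chamber}) yields
\begin{align*}
0\le\Gamma_{\bar\xi\pm\eta}(E_\eps)&=P_g(E_\eps)-P_g(E)+\int_{E_\eps\setminus E}\dive(\bar\xi\pm\eta)\\
&=p(\eps)\mp\omega\int_{E_\eps\setminus E}\phi .
\end{align*}
Dividing by $\eps$ and using both signs, we find $\int_{Q'}\kappa(x')\,\phi(x',\psi(x'))\,dx'=0$. Since $\kappa\ge0$ is arbitrary, $\phi=0$ on the graph.

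The function $\phi\chi_{Q_-}$ thus belongs to $H^1(Q)$. By (\ref{neumann}) it solves $\Delta w+\omega^2w=0$ in $Q$, so it is analytic. It vanishes above the graph, hence everywhere in $Q$. This contradicts the fact that $\phi\ne0$ a.e.\ in $O_1$.
\end{proof}

\begin{remarque}
By density and contraction, under the assumptions of Theorem \ref{main} or Corollary \ref{unique}, the extended flow converges strongly for all initial data with $u_0\in I$ and $|\xi_0|\le g$. The limit of $u$ is still a minimizer.
\end{remarque}

\section{Examples}\label{examples}
We now test the assumptions of Theorem \ref{main} on explicit standing waves. The four examples below work both for $I=\R$ and for $I=[0,1]$. The first three extend to any dimension by taking the product with a cube, with Neumann conditions on the new faces. In these three, $\omega=\pi$,
\[
\phi=\tfrac14\cos(\pi x)\chi_{(0,1)},\qquad\eta=-\tfrac14\sin(\pi x)\chi_{(0,1)},
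\]
and $\varphi$ equals $0$ at the left end of $\Omega$ and $1$ at the right end. Let $D(x)=\operatorname{dist}(x,\{0,1\})$ and note that $|\eta|\le x(1-x)\le D$ on $(0,1)$.

\medskip
\emph{A bounded forcing term.} Let $\Omega=(-1,2)$, $g=1$, $\bar\xi=1-D$ and $F=fs$ with $f=\bar\xi'$, so that $|f|=1$. Let $\bar u$ be $0$, $\frac12$ and $1$ on $(-1,0)$, $(0,1)$ and $(1,2)$ respectively. Then $|\xi|\le1$ and $\partial_tu=\partial_x\xi-f$, while $\partial_t\xi=\partial_xu$ away from $0$ and $1$. At these two points $u$ jumps upwards and $\xi=1$. So we have a standing wave, although the minimizer $\bar u$ is not constant. It also solves the flow for $F=f^+|s|+f^-|1-s|$. The conjecture therefore fails for general $f\in L^2$, which is the setting of \cite{G}, and the hard constraint does not save it.

\medskip
\emph{A Lipschitz weight.} With the same $\Omega$ and $\bar u$, take $F=0$, $g=1+D$ and $\bar\xi=1$. The same verification gives a standing wave.

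\medskip
\emph{Saturation on the boundary.} Take $\Omega=(0,1)$, $F=0$, $g=1+x(1-x)$, $\bar u=\frac12$ and $\bar\xi=1$. We again get a standing wave. The data are smooth and the only optimal field is saturated at both ends. Thus $K\subset\Omega$ cannot be replaced by $K\subset\overline\Omega$ in (S).

\medskip
\emph{Saturation of one saddle point, or of the trajectory.} Take $\Omega=(-1,1)^2$, $\partial\Omega_D=\emptyset$, $g=1$, $F=0$, $\bar u=\frac12$, $\omega=\pi$, $\phi=\frac14\cos\pi x_1$, $\eta=\nabla\phi/\pi$ and
\[
\bar\xi=\Big(\tfrac12\sin\pi x_1\,\sin\tfrac{\pi x_2}2,\ \cos\pi x_1\,\cos\tfrac{\pi x_2}2\Big).
\]
This field is divergence free and tangent to the boundary, and
\[
|\xi|^2\le\tfrac9{16}\sin^2\pi x_1+\cos^2\pi x_1\le1 .
\]
We get a standing wave for which $|\bar\xi|=|\xi(t)|=1$ at the origin for all $t$. So (S) has to be required of every saddle point.

\medskip
Finally, in a basic class of Neumann problems, saturation is also necessary.

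\begin{prop}
Assume \emph{(H)}, that $\Omega$ is of class $C^2$, that $\partial\Omega_D=\emptyset$ and that $F=fs$ with $\intO f=0$. If \emph{(S)} fails, there is a standing wave.
\end{prop}

\begin{proof}
All minimizers are constant, so $\min J=0$ and $P_g(E)+\int_Ef>0$ for every non-trivial $E$. In fact $P_g(E)+\int_Ef\ge\eps P_g(E)$ for some $\eps\in(0,1)$. Otherwise there are $E_n$ with $(1-\frac1n)P_g(E_n)<-\int_{E_n}f$, and a subsequence converges to a trivial set. Since $f\in L^d$ has mean zero, the relative isoperimetric inequality gives $\int_{E_n}f=o(P_g(E_n))$, a contradiction.

By the coarea formula, a constant $c\in(\alpha,\beta)$ minimizes the energy with weight $(1-\eps)g$. Proposition \ref{saddle} gives $\bar\xi\in\K$ with $\dive\bar\xi=f$ and $|\bar\xi|\le(1-\eps)g$. Take $\bar u=c$ and $\eta=\nabla\phi/\omega$, where $\phi\in C^1(\overline\Omega)$ is a small multiple of a Neumann eigenfunction with eigenvalue $\omega^2>0$.
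\end{proof}

\section{Conclusion}
The continuous Primal-Dual method is well posed with a hard constraint, and under (H) its convergence is equivalent to the absence of standing waves. For a $C^1$ weight and a continuous forcing term, it converges strongly as soon as the segmentation problem has a non-constant solution. For a continuous weight and a forcing term in $L^2\cap L^d$, the constrained method converges whenever the solution is unique.

Our arguments use the pointwise form of $G$ and do not cover the nonlocal terms allowed in the existence theorem of \cite{G}. They give no rate of convergence and do not apply to the discrete schemes.

\appendix
\section{Proof of Proposition \ref{local}}
All balls are centered at $x$.

(i) Since $\Gamma_{-\xi_1}(\Omega\setminus E)=\Gamma_{\xi_1}(E)$, we may assume that $m(r)=|E\cap B_r|$ satisfies $m(2\rho)\le\delta\rho^d$. Take $\rho$ so small that $B_{2\rho}\Subset\Omega$ and $|\dive\xi_1|_{L^d(B_{2\rho})}\le\delta$. If $m(\rho)=0$ there is nothing to prove. Otherwise $m^{1/d}$ increases by at most $\delta^{1/d}\rho$ on $(\rho,2\rho)$. Hence $m'\le d\,\delta^{1/d}m^{1-1/d}$ on a subset of positive measure of this interval. For a.e.\ $r$ in this subset, Green's formula on $B_r$ and the relative isoperimetric inequality give
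\begin{align*}
\int_{B_r}[\xi_1,D\chi_E]&\le\delta\,m(r)^{1-1/d}+g_1m'(r)\\
&\le C_d\,(\delta+g_1d\,\delta^{1/d})\,P(E,B_r)\le\frac{g_0}2P(E,B_r),
\end{align*}
provided $\delta$ is small in terms of $d$, $g_0$ and $g_1$. Therefore $\Gamma_{\xi_1}(E)\ge\frac{g_0}2P(E,B_\rho)$.

\medskip
(ii) Let $x$ be a Lebesgue point of $\xi_2$ and $\dive\xi_2$ with $2\kappa:=g(x)-|\xi_2(x)|>0$. Let $\theta\in C_c^1(B_{4\rho};[0,1])$ be equal to $1$ on $B_{2\rho}$, with $|\nabla\theta|\le1/\rho$. Uniformly in $E$,
\[
\Big|\int\theta\,[\xi_2-\xi_2(x),D\chi_E]\Big|\le\int\big|\dive\big(\theta(\xi_2-\xi_2(x))\big)\big|=o(\rho^{d-1}).
\]
For small $\rho$ we have $g-|\xi_2(x)|\ge\kappa$ in $B_{4\rho}$, so
\[
\kappa P(E,B_{2\rho})\le\Gamma_{\xi_2}(E)+o(\rho^{d-1}).
\]
If $E$ fails the volume condition of (i), the relative isoperimetric inequality gives $P(E,B_{2\rho})\ge c\rho^{d-1}$. For $\rho$ small, independently of $E$, the error term can then be absorbed and $P(E,B_{2\rho})\le\frac2\kappa\Gamma_{\xi_2}(E)$. If $E$ satisfies the volume condition, we apply (i). In both cases
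\[
P(E,B_\rho)\le C\big(\Gamma_{\xi_1}(E)+\Gamma_{\xi_2}(E)\big),
\]
and we conclude by integrating over the level sets of $v$ with (\ref{coarea}). \qed

\end{document}
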